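\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptioninner}{Assumption}
\newenvironment{assumption}[1]
 {\renewcommand\theassumptioninner{#1}\assumptioninner}{\endassumptioninner}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BY}{\mathbf Y}
\newcommand{\Y}{\mathbb Y}
\newcommand{\A}{\mathbb A}
\newcommand{\SD}{\mathscr D}
\newcommand{\MM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
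\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Rough filtering without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Zakai equation path by path, with continuous dependence on the observation rough path, on an arbitrary state space and without smoothness of the coefficients. The noises may be correlated, the sensor and the correlation fields may be merely bounded and measurable, and the signal may be infinite-dimensional. Beyond the hypotheses of the stochastic variational theory, we only ask that the correlation fields have bounded divergence. The underlying result is deterministic: existence, uniqueness and stability for $du+Au\,dt=B_ku\,d\BY^k$ in any Gelfand triple, with noise operators of full order and no commutator condition. It holds for a class of rough paths that are $\frac12$-H\"older on average. This class does not depend on the model and contains almost every Brownian rough path. An example shows that no such theorem holds on the whole of a H\"older rough path space of exponent below $\frac12$.
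\end{abstract}

\tableofcontents

\section{Introduction}

A filter has to be evaluated on a single observed path, although conditional expectation defines it only up to a null set. Consider a Markov signal $X$ with generator $L$, observed through $dY=h(X)\,dt+dN$, where $N$ is a $d$-dimensional Brownian motion. The unnormalised conditional law solves the Zakai equation
\begin{equation}\label{eq:zakai}
\mu_t(\varphi)=\mu_0(\varphi)+\int_0^t\mu_r(L\varphi)\,dr+\int_0^t\mu_r(\Gamma_k\varphi)\,dY^k_r,
\qquad \Gamma_k=f_k\cdot\nabla+h_k ,
\end{equation}
in which the vector fields $f_k$ describe the correlation between $X$ and $N$. Two theories of this equation are relevant here.

{\em The variational theory} of Pardoux \cite{Par79} and Krylov--Rozovskii \cite{KR81} treats \eqref{eq:zakai} as an It\^o equation in a Gelfand triple $V\subset H\subset V'$. It rests on a coercivity inequality, and neither smoothness nor dimension plays a role. However, the solution is obtained only as a measurable function of $Y$, outside a null set that depends on the model.

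{\em The pathwise theory} goes back to Clark \cite{Cla78,CC05}, who asked for a version of the filter that is continuous in the observation. With correlated noise and $d>1$, Crisan, Diehl, Friz and Oberhauser \cite{CDFO13} showed that uniform convergence of $Y$ is not enough, and obtained continuity in its rough path lift. See \cite{APT25,CCI25} for jumps and Volterra noise. Bugini, Friz, L\^e and Zhang \cite{BFLZ25} proved that the rough version of \eqref{eq:zakai} is itself well posed. In contrast with the stochastic duality argument of \cite{CP24} (see also \cite{XXY26}), the number of derivatives they need does not grow with the dimension. They still use more than two derivatives of $f$ and $h$ for robustness and at least four for uniqueness, and they leave infinite-dimensional signals open. The general theory of rough PDEs has similar requirements. The energy method of \cite{BG17,HH18}, surveyed in \cite{HHN25}, allows a measurable diffusion matrix, but \cite{HH18} assumes $f\in W^{3,\infty}$ and $h\in W^{2,\infty}$. The semigroup method of \cite{GHN21} needs noise operators of subcritical order that act on a scale of spaces. The obstacle is the remainder of a rough expansion, which involves products of three noise operators. In a Gelfand triple, only products of two are defined.

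\medskip
{\em Contributions of this article.} We show that the pathwise theory does not need this smoothness. Theorem \ref{thm:main} gives existence, uniqueness and stability in $C([0,1];H)$ for
\begin{equation}\label{eq:main}
du_t=-A_tu_t\,dt+B_ku_t\,d\BY^k_t
\end{equation}
in any Gelfand triple. Here $A_t:V\to V'$ is bounded and coercive, and each $B_k:V\to H$ is bounded, with symmetric part bounded on $H$. Nothing is assumed about commutators of these operators. The driver ranges over an increasing family $\SD_K$ of compact sets of rough paths, defined without reference to the equation. Their union contains all Lipschitz paths and almost every Brownian rough path (Theorem \ref{thm:BM}).

Theorem \ref{thm:filter} is the consequence for filtering. The filter is represented by the solution of the rough Zakai equation, and is continuous on $\SD_K$ in total variation, uniformly in time. The sensor may be any bounded measurable function, and the $f_k$ may be bounded measurable fields with bounded divergence. The state space is arbitrary. For instance, the signal may solve the stochastic Allen--Cahn equation and be observed, in correlated noise, through a threshold at one point. To our knowledge, no earlier rough path robustness theorem for correlated noise covers either discontinuous $f,h$ or infinite-dimensional signals. We do need coercivity and a square integrable prior density, so the degenerate models and measure-valued solutions of \cite{BFLZ25} are not covered. Section \ref{sec:sharp} shows that neither the restriction to $\SD_K$ nor the condition on the symmetric parts can simply be dropped.

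Equation \eqref{eq:main} is scaling critical for $\frac12$-H\"older drivers, and Brownian motion narrowly fails to be $\frac12$-H\"older. It does have this regularity on average over positions, as in the Besov estimates of \cite{Cie93,FS22}. It also has it on average over scales at \emph{every} time, a property related to slow points \cite{Kah85}. The first average yields existence, through a bound on $\int u\,d\BY$ in $H$ by the energy alone (Proposition \ref{prop:apriori}). The second yields an energy identity (Theorem \ref{thm:energy}), which we prove by advancing in time only along scales where the driver is well behaved. Uniqueness then follows by pairing forward and backward equations, as in \cite{FNS20,BFLZ25}.

\section{Notation}

Time runs over $[0,1]$, and intervals are closed and have positive length. For $J=[s,t]$ we write $\delta u_J=u_t-u_s$, and $\bar u_J$ for the mean of $u$ over $J$. The partition of $J$ into $2^n$ equal intervals is $\pi_n(J)$. Repeated indices $j,k$ are summed over $1,\dots,d$.

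Rough paths $\BY=(Y,\Y)$ are weakly geometric, of level two, and start at $0$. We use controlled paths and rough integrals as in \cite{Gub04,FH20}. The Carnot--Carath\'eodory norm $\|\BY_J\|$ of the increment over $J$ is subadditive and comparable to $|\delta Y_J|+|\Y_J|^{1/2}$. Put
\[
\A^{jk}_J=\int_J(Y^j-\bar Y^j_J)\,d\BY^k=\Y^{jk}_J+(Y^j_s-\bar Y^j_J)\,\delta Y^k_J .
\]
Then $\A^{jk}_J+\A^{kj}_J$ is the increment over $J$ of $(Y^j-\bar Y^j_J)(Y^k-\bar Y^k_J)$.

Let $V\subset H\subset V'$ be a Gelfand triple of real separable Hilbert spaces, with norms $\|\cdot\|\ge|\cdot|\ge\|\cdot\|_*$ and pairing $\ip\cdot\cdot$. The embeddings need not be compact. There is a self-adjoint $\Lambda\ge1$ with $\|z\|=|\Lambda z|$ and $\|z\|_*=|\Lambda^{-1}z|$. The spectral projection $\Pi=\mathbf 1_{\Lambda\le\lambda}$ satisfies
\[
\|\Pi z\|\le\lambda|z|,\qquad|\Pi z|\le\lambda\|z\|_*,\qquad|(1-\Pi)z|\le\lambda^{-1}\|(1-\Pi)z\| .
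\]
In Section \ref{sec:rough}, the constants in $\lesssim$ depend only on $d$, on the number $K$ of Definition \ref{def:diff}, and on the constants in Assumptions \ref{ass:A} and \ref{ass:B}.

\section{Rough equations in a Gelfand triple}\label{sec:rough}

\subsection{Diffusive rough paths}

Fix $\eps=10^{-3}$ and $\alpha=\frac12-\eps$.

\begin{definition}\label{def:diff}
Let $K\ge1$. A \emph{$K$-weight} for $\BY$ is a function $W\ge1$ on intervals such that:
\begin{enumerate}[(W1)]
\item $\|\BY_J\|\le K\,W(J)^\eps|J|^{1/2}$ for all $J$;
\item $\sum_i|J_i|W(J_i)\le K|J|W(J)$ for all non-overlapping $J_i\subset J$ of equal length;
\item $\prod_{n=0}^{N-1}W\big([t-2^{-n},t+2^{-n}]\cap[0,1]\big)\le K^N$ for all $t\in[0,1]$ and $N\ge1$.
\end{enumerate}
Let $\SD_K$ be the set of rough paths that have a $K$-weight. The elements of $\SD=\bigcup_K\SD_K$ are called \emph{diffusive}.
\end{definition}

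Every $\frac12$-H\"older rough path is diffusive, with $W=1$. From (W2) and (W3),
\begin{equation}\label{eq:W}
W(S)\le K\,W(J)\,|J|/|S|\quad\text{for }S\subset J,\qquad W(J)\le K^2/|J| .
\end{equation}
Thus $\SD_K$ is bounded in the $\alpha$-H\"older rough path space. If $\BY^n\to\BY$ uniformly and $W^n$ are $K$-weights for $\BY^n$, then $(W^n)$ has a pointwise cluster point by Tychonoff's theorem, and this is a $K$-weight for $\BY$. So $\SD_K$ is compact for uniform convergence, which on $\SD_K$ agrees with $\alpha'$-H\"older convergence for $\alpha'\in(\frac13,\alpha)$. We always use this topology. The set $\SD_K$ is invariant under time reversal, and a sum of two weights is a weight for a larger $K$.

\subsection{Solutions and the main theorem}

\begin{assumption}{A}\label{ass:A}
The operators $A_t:V\to V'$ are linear and weakly measurable in $t$, and for some $c_0,C_0>0$,
\[
\|A_tz\|_*\le C_0\|z\|,\qquad\ip{A_tz}z\ge c_0\|z\|^2-C_0|z|^2 .
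\]
\end{assumption}

\begin{assumption}{B}\label{ass:B}
The operators $B_k:V\to H$ are linear, with $|B_kz|\le C_0\|z\|$ and $|\ip{B_kz}z|\le C_0|z|^2$.
\end{assumption}

By polarisation, $M_k=B_k+B_k^*$ is bounded and symmetric on $H$. Hence $B_k$ and $B_k^*$ are both bounded from $V$ to $H$ and from $H$ to $V'$, and $-B_k^*$ also satisfies Assumption \ref{ass:B}.

We first consider, for a given $g\in L^2(0,1;V')$, the equation
\begin{equation}\label{eq:g}
du=g\,dt+B_ku\,d\BY^k .
\end{equation}
Since $u_t\in V$ only for almost every $t$, we base the usual compensated Riemann sums on local means:
\[
\Xi^k_J=\bar u_J\,\delta Y^k_J+B_j\bar u_J\,\A^{jk}_J .
\]

\begin{definition}\label{def:sol}
Let $\BY\in\SD$. A solution of \eqref{eq:g} is a weakly continuous $u:[0,1]\to H$, belonging to $L^2(0,1;V)$, with the following properties.
\begin{enumerate}[(a)]
\item For each $J$, the limit $I^k_J=\lim_n\sum_{S\in\pi_n(J)}\Xi^k_S$ exists in $V'$. It belongs to $H$ and is additive in $J$.
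\item $\delta u_J=\int_Jg\,dt+B_kI^k_J$ for each $J$.
\item There are a weight $W$ for $\BY$ and a finite measure $\nu$ such that $U^k_J:=I^k_J-\bar u_J\,\delta Y^k_J$ satisfies
\[
|U_J|\le W(J)^{1/8}\big(|J|\,\nu(J)\big)^{1/2}\quad\text{for all }J .
\]
\end{enumerate}
A solution of \eqref{eq:main} is a solution of \eqref{eq:g} with $g=-Au$.
\end{definition}

We write $\omega(dt)=(\|u_t\|^2+\|g_t\|_*^2)\,dt$, and always enlarge $\nu$ so that $\nu\ge\omega$. Solutions on a subinterval are defined in the same way, and everything below applies to them. Reversing time in a solution gives a solution for the reversed rough path, with $g_t$ replaced by $-g_{1-t}$.

\begin{theorem}[Well-posedness]\label{thm:main}
Let Assumptions \ref{ass:A} and \ref{ass:B} hold, and let $\BY\in\SD_K$ and $u_0\in H$.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:main} has exactly one solution starting from $u_0$. It belongs to $C([0,1];H)$, and
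\begin{equation}\label{eq:bound}
\sup_t|u_t|^2+\int_0^1\|u_t\|^2dt\lesssim|u_0|^2 .
\end{equation}
If $\BY$ is the canonical lift of a Lipschitz path, $u$ is the classical variational solution.
\item Let $\BY^n\to\BY$ in $\SD_K$ and $u^n_0\to u_0$ in $H$. Let $A^n,B^n$ satisfy the assumptions with the same constants, and suppose that $A^nz\to Az$ in $L^2(0,1;V')$ and $B^n_kz\to B_kz$ in $H$ for each $z\in V$. Then the corresponding solutions converge to $u$ in $C([0,1];H)$.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section. We begin with some local estimates, obtained by the usual sewing argument.

\begin{lemma}\label{lem:local}
Let $u$ solve \eqref{eq:g}. For an interval $J$, put $\ell=|J|$ and $\rho_t=u_t-\bar u_J-B_k\bar u_J(Y^k_t-\bar Y^k_J)$, and write $W,\nu$ for $W(J),\nu(J)$. Then
\begin{align}
\Big(\frac1\ell\int_J|u-\bar u_J|^2\Big)^{1/2}&\lesssim W^{1/16}\nu^{1/2},\label{eq:osc}\\
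\sup_{S\subset J}|I_S-\bar u_J\delta Y_S|+\sup_{t\in J}\|\rho_t\|_*&\lesssim W^{1/8}(\ell\nu)^{1/2},\label{eq:rho}\\
\|I_J-\Xi_J\|_*&\lesssim W^{1/4}\ell\,\nu^{1/2}.\label{eq:sew}
\end{align}
Moreover, let $\Theta_S(z)=2\ip{M_kz}{I^k_S}-\ip{M_kz}z\,\delta Y^k_S$. The limit
$\MM_J=\lim_n\sum_{S\in\pi_n(J)}\Theta_S(\bar u_S)$ exists and is additive in $J$, and
\begin{equation}\label{eq:M}
|\MM_J-\Theta_J(\bar u_J)|\lesssim W^{1/4}\ell^{1/2}\nu,\qquad
|\MM_J|\lesssim\ell^{1/4}\big(\sup_J|u|^2+\nu\big).
\end{equation}
\end{lemma}

One should read $\MM_J$ as $\int_J\ip{M_ku}u\,d\BY^k$.

\begin{proof}
Let $\Pi=\mathbf 1_{\Lambda\le\lambda}$ with $\lambda=\ell^{-1/2}W^{-1/16}$. For $S\subset J$ we have $\delta u_S=\int_Sg+B_k\bar u_S\delta Y^k_S+B_kU^k_S$ and $\|\bar u_S\|^2\le\nu/|S|$. By \eqref{eq:W},
\[
|\Pi\,\delta u_S|\lesssim W(S)^\eps\nu^{1/2}+\lambda W^{1/8}(\ell\nu)^{1/2}\lesssim W^{1/16}(\ell/|S|)^\eps\nu^{1/2}.
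\]
Take the mean square over the endpoints of $S$, and use $\int_J|(1-\Pi)u|^2\le\lambda^{-2}\nu$. This gives \eqref{eq:osc}.

Join $S$ to $J$ by nested intervals whose lengths double, except at the last step. Then \eqref{eq:osc} gives $|\bar u_S-\bar u_J|\lesssim(W\ell/|S|)^{1/16}\nu^{1/2}$. Together with (W1) and (c) on $S$, this bounds the first term in \eqref{eq:rho}. The bound on $\rho$ follows, since $\rho$ has mean zero and $\delta\rho_S=\int_Sg+B_k(I^k_S-\bar u_J\delta Y^k_S)$. Next,
\[
\sum_{S\in\pi_1(J)}\Xi^k_S-\Xi^k_J=\sum_{S\in\pi_1(J)}\big(\bar\rho_S\,\delta Y^k_S+B_j(\bar u_S-\bar u_J)\A^{jk}_S\big)
\]
has $V'$-norm $\lesssim W^{1/4}\ell\nu^{1/2}$. The same bounds for the members of $\pi_n(J)$ sum to $\lesssim2^{-n/4}W^{1/4}\ell\nu^{1/2}$, by \eqref{eq:W} and Cauchy--Schwarz. This proves \eqref{eq:sew}.

Finally, $\Theta_S(z)$ is additive in $S$, and
\[
\Theta_S(z)-\Theta_S(z')=\big\langle M_k(z-z'),\,(I^k_S-z\,\delta Y^k_S)+(I^k_S-z'\delta Y^k_S)\big\rangle .
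\]
Suppose $S\subset J_1\cap J_2$, where the lengths of $J_1,J_2$ differ by a factor of at most $2$, and put $J_3=J_1\cup J_2$. Then \eqref{eq:osc} and \eqref{eq:rho} give
\[
|\Theta_S(\bar u_{J_1})-\Theta_S(\bar u_{J_2})|\lesssim W(J_3)^{1/4}|J_3|^{1/2}\nu(J_3)\lesssim|J_3|^{1/4}\nu(J_3).
\]
Comparing $\pi_n(J)$ with $\pi_{n+1}(J)$ gives the existence of $\MM_J$ and the first bound in \eqref{eq:M}. Comparing $\pi_n(J)$ with a dyadic partition of $[0,1]$ of comparable mesh gives $\MM_J=\lim_n\sum_{S\in\pi_n([0,1])}\Theta_{S\cap J}(\bar u_S)$, which is additive. The second bound follows from the first, from \eqref{eq:W}, and from
\begin{equation}\label{eq:Theta}
\Theta_J(\bar u_J)=2\ip{B_k\bar u_J}{\bar u_J}\delta Y^k_J+2\ip{(B_k^*+B_k)\bar u_J}{U^k_J}.\qedhere
\end{equation}
\end{proof}

\subsection{The energy identity}

\begin{theorem}\label{thm:energy}
Under Assumption \ref{ass:B}, every solution of \eqref{eq:g} belongs to $C([0,1];H)$, and
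\[
|u_t|^2-|u_s|^2=2\int_s^t\ip gu\,dr+\MM_{[s,t]}\qquad\text{for all }s<t .
\]
\end{theorem}

\begin{proof}
{\em Step 1: one interval.} Keep the notation of Lemma \ref{lem:local}, with $J=[s,t]$ and $\bar u=\bar u_J$. Let $\Pi=\mathbf 1_{\Lambda\le\lambda}$ and $Q=1-\Pi$, and suppose that $\eta=\lambda\ell^{1/2}\le1$. Put
$\tau=\int_J(\|Qu\|^2+\sum_k|QB_ku|^2)$. We claim that
\begin{equation}\label{eq:flux}
\Big||\Pi u_t|^2-|\Pi u_s|^2-2\int_J\ip gu-\MM_J\Big|\lesssim W^{1/4}\big((\eta+\ell^{1/2})\nu+\eta^{-3}\tau\big).
\end{equation}
Start from
\[
|\Pi u_t|^2-|\Pi u_s|^2=2\ip{\delta u_J}{\Pi\bar u}+|\Pi(u_t-\bar u)|^2-|\Pi(u_s-\bar u)|^2 .
\]
On $J$ we have $|\Pi\rho|\lesssim\eta W^{1/8}\nu^{1/2}$ by \eqref{eq:rho}, and $|B_k\bar u(Y^k-\bar Y^k_J)|\lesssim W^\eps\nu^{1/2}$. So, up to an error $O(\eta W^{1/4}\nu)$, the last two terms add up to $2\ip{\Pi B_k\bar u}{B_j\bar u}\A^{jk}_J$. By \eqref{eq:sew} and $\|\Pi B_k\bar u\|\lesssim\lambda(\nu/\ell)^{1/2}$, replacing $B_j\bar u\,\A^{jk}_J$ by $U^k_J$ costs an error of the same size. Hence
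\[
|\Pi u_t|^2-|\Pi u_s|^2=2\int_J\ip g{\Pi\bar u}+2\ip{B_k\bar u}{\Pi\bar u}\delta Y^k_J
+2\ip{(B_k^*\Pi+\Pi B_k)\bar u}{U^k_J}+O(\eta W^{1/4}\nu).
\]
Compare this with \eqref{eq:Theta}. The differences are bounded by
\begin{align*}
\Big|\int_J\ip g{Qu+\Pi(u-\bar u)}\Big|&\lesssim(\tau\nu)^{1/2}+\eta W^{1/16}\nu,\\
|\ip{B_k\bar u}{Q\bar u}\delta Y^k_J|&\lesssim\eta^{-1}W^\eps(\tau\nu)^{1/2},\\
|\ip{(B_k^*Q+QB_k)\bar u}{U^k_J}|&\lesssim W^{1/8}(\tau\nu)^{1/2}.
\end{align*}
Since $\eta^{-1}(\tau\nu)^{1/2}\le\eta\nu+\eta^{-3}\tau$, the claim follows from \eqref{eq:M}.

{\em Step 2: a small dominating measure.} Let $\mathcal N$ be the null set of times that are not Lebesgue points of $u$ in the mean square sense of $V$. Fix $\gamma>0$. As $\omega$ is absolutely continuous, there are open sets $O_i\supset\mathcal N$ with $\omega(O_i)\le\gamma2^{-i}$. Put
\[
\kappa=\gamma(\nu+dt)+\sum_{i\ge1}\mathbf 1_{O_i}\,\omega .
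\]
This measure has mass $O(\gamma)$. Fix $s\in[0,1)$ and $\eta_0\in(0,1)$. For large $n$, let $J_n=[s,s+2^{-n}]$, and let $\tau_n$ be the quantity $\tau$ for $J_n$ and $\lambda_n=\eta_02^{n/2}$. Then
\begin{equation}\label{eq:tau}
\tau_n=o(\kappa(J_n)).
\end{equation}
Indeed, if $s\notin\mathcal N$, then $\tau_n=o(2^{-n})$, because $\mathbf 1_{\Lambda>\lambda_n}\to0$ strongly on $V$ and on $H$. If $s\in\mathcal N$, then $\tau_n\lesssim\omega(J_n)$, and for each $i$ we eventually have $J_n\subset O_1\cap\dots\cap O_i$, so that $\kappa(J_n)\ge i\,\omega(J_n)$.

{\em Step 3: good scales.} Both $\log W(J_n)$ and $\log\big(\kappa(J_n)/\kappa(J_{n+2})\big)$ are nonnegative, and their partial sums up to $N$ are $O(N)$. For the first this follows from (W3) and \eqref{eq:W}, and for the second from $\kappa(J_n)\ge\gamma2^{-n}$. So there is a $C$, independent of $\eta_0$, such that
\[
W(J_n)\le C\quad\text{and}\quad\kappa(J_n)\le C\kappa(J_{n+2})\qquad\text{for infinitely many }n .
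\]
For such $n$, choose $t$ in the right half of $J_n$ with $|\mathbf 1_{\Lambda>\lambda_n}u_t|^2\le2\eta_0^{-2}\tau_n$. Let
\[
D(r)=|u_r|^2-2\int_0^r\ip gu-\MM_{[0,r]} .
\]
Apply \eqref{eq:flux} on $[s,t]$ with $\lambda=\lambda_n$, and use $|\Pi u_s|\le|u_s|$ and \eqref{eq:tau}. With $C'$ independent of $\eta_0$ and $n$, we obtain
\[
D(t)-D(s)\le C'\big(\eta_0/\gamma+o(1)\big)\kappa(J_{n+2}).
\]
Take $\eta_0$ small and then $n$ large. The right side is then at most $\kappa([s,t))$.

{\em Step 4: conclusion.} Put $G(r)=D(r)-\kappa([0,r))$. We have shown that every $s<1$ is a limit of points $t>s$ with $G(t)\le G(s)$. Also $G(t)\le\liminf_{r\uparrow t}G(r)$, by the weak continuity of $u$ and \eqref{eq:M}. Hence, for $s<t$, the supremum of $\{r\in[s,t]:G(r)\le G(s)\}$ is attained and equals $t$. So $G$ is nonincreasing, and letting $\gamma\to0$ shows that $D$ is nonincreasing. By time reversal, $D$ is also nondecreasing. This proves the identity. Finally, $u$ is weakly continuous and has continuous norm, so it is continuous.
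\end{proof}

\begin{corollary}[Product rule]\label{cor:product}
If $u$ solves \eqref{eq:g} and $v$ solves $dv=g'dt-B_k^*v\,d\BY^k$, then
$\delta\ip uv_J=\int_J(\ip gv+\ip{g'}u)\,dt$ for every $J$.
\end{corollary}

\begin{proof}
The pair $(u,v)$ solves an equation of the form \eqref{eq:g} in $H\oplus H$, with noise operators $B_k\oplus(-B_k^*)$. Equip this space with the squared norm $|z|^2+|z'|^2+c\ip z{z'}$, where $c\in\{0,1\}$. The quadratic forms of the noise operators do not depend on $c$, because $\ip{B_kz}{z'}-\ip z{B_k^*z'}=0$. So Assumption \ref{ass:B} holds for both norms, and $\MM$ is the same for both. Subtract the two energy identities.
\end{proof}

\subsection{Existence}

When $\Lambda$ is bounded, \eqref{eq:g} is an ordinary linear rough differential equation in $H$. Its solution satisfies (a) and (b) with $I^k_J=\int_Ju\,d\BY^k$, since $\Xi_J$ differs from the usual compensated increment by $O(|J|^{3\alpha})$. The main point is that (c) holds with a constant independent of the bound on $\Lambda$.

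\begin{proposition}\label{prop:apriori}
Let Assumption \ref{ass:B} hold, let $\Lambda$ and $g$ be bounded, and let $W$ be a $K$-weight for $\BY$. The solution of the rough differential equation \eqref{eq:g} satisfies
\[
|U_J|\lesssim W(J)^{1/8}\big(|J|\,\omega(J)\big)^{1/2}\qquad\text{for all }J .
\]
\end{proposition}

The proof integrates by parts at each frequency, on the matching time scale. Higher frequencies then act as an extra drift. We arrange that only the Haar coefficients of this drift appear, and these are square summable over scales.

\begin{proof}
{\em Step 1: test paths.} For an interval $J$ of length $\ell$, put $w_J=W(J)^\eps$. Then $\|\BY_S\|\lesssim w_J\ell^{1/2}(|S|/\ell)^\alpha$ for $S\subset J$. A \emph{test path} on $J$ is a scalar controlled path $(\theta,\theta')$ such that, for all $S=[s,t]\subset J$,
\[
|\theta|\le1,\quad|\theta'|\le\ell^{-1/2},\quad|\delta\theta'_S|\le\ell^{-1/2}(|S|/\ell)^\alpha,\quad
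|\delta\theta_S-\theta'_s\delta Y_S|\le(|S|/\ell)^{2\alpha}.
\]
It restricts to a test path on every subinterval. On $S\in\pi_i(J)$, the path $\theta-\bar\theta_S$ is $O(w_J2^{-\alpha i})$ times a test path. Write $I^j_J[\theta]=\int_J\theta u\,d\BY^j$.

Given $\theta$ and $j$, put $Z=\int\theta\,d\BY^j-q$. Here $q$ is the quadratic polynomial for which $Z$ vanishes at both ends of $J$ and has mean zero on $J$. By the standard estimate for rough integrals \cite[Theorem 4.10]{FH20}, $|\dot q|\lesssim w_J^2\ell^{-1/2}$, and $Z$ is $O(w_J^2\ell^{1/2})$ times a test path. Since $\BY$ is weakly geometric, the product rule for $Zu$ gives
\begin{equation}\label{eq:ibp}
I^j_J[\theta]=\int_J\dot q\,u\,dt-\int_JZg\,dt-B_kI^k_J[Z].
\end{equation}

{\em Step 2: the unknowns.} Fix an interval $J_0$, and put $\pi_n=\pi_n(J_0)$. For $n\in\mathbb Z$ let
\[
\ell_n=2^{-n}|J_0|,\qquad\Pi_n=\mathbf 1_{\ell_n\Lambda^2\le1},\qquad Q_n=1-\Pi_n,\qquad\Delta_n=\Pi_n-\Pi_{n-1}.
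\]
We identify a family $(a_J)_{J\in\pi_n}$ with a step function $a_n$ on $J_0$. Let $E_n$ be averaging over the intervals of $\pi_n$, and let $D_n=E_{n+1}-E_n$. For $J\in\pi_n$, with ancestors $J^{(i)}\in\pi_i$, put $\Omega_J=\sum_{i=0}^n2^{i-n}W(J^{(i)})\ge W(J)$. Then $\Omega_0=W(J_0)$, and by (W2),
\begin{equation}\label{eq:Omega}
E_n\Omega_m\lesssim\Omega_n,\qquad2^{n-m}\Omega_n\le\Omega_m\lesssim2^{m-n}\Omega_n\qquad(m\ge n).
\end{equation}
Let $r_0\ge3$ be a large integer. Implicit constants do not depend on it until it is fixed in Step 5. For $J\in\pi_n$ define
\[
r_J=r_0+\big\lceil\tfrac1{50}\log_2\Omega_J\big\rceil,\qquad P_J=\Pi_n-\Pi_{n-2r_J},
\]
and
\[
y_J=\ell_n^{-1}\sup_\theta|P_JI_J[\theta]|,\qquad\zeta_J=\ell_n^{-1}\Delta_nI_J,\qquad
x_n=\Big(\sum_{m>n}|D_n\zeta_m|^2\Big)^{1/2}.
\]
The supremum is over test paths on $J$, so $|\zeta_n|\le y_n$. We use the norm
\[
\tn a^2=\sum_{n\ge0}\int_{J_0}a_n^2\,\Omega_n^{-1/8}\,dt .
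\]
By \eqref{eq:Omega}, $n-2r_J\to\infty$ uniformly over $J\in\pi_n$. Since $\Lambda$ is bounded, $x_n$ and $y_n$ vanish for large $n$. Hence $\tn x$ and $\tn y$ are finite.

{\em Step 3: high frequencies.} If $\theta$ is a test path of mean zero on $J\in\pi_n$, then
\begin{equation}\label{eq:high}
|Q_nI_J[\theta]|\lesssim w_J\sum_{m\ge n}2^{-\alpha(m-n)}\int_J(x_m+y_m).
\end{equation}
To see this, note that $E_n\theta=0$ on $J$. So for $m>n$,
\[
\Delta_mI_J[\theta]=\sum_{S\in\pi_{m-n}(J)}\Delta_mI_S[\theta-\bar\theta_S]+\sum_{i=n}^{m-1}\int_JD_i\theta\,D_i\zeta_m .
\]
The first sum has norm $\lesssim w_J2^{-\alpha(m-n)}\int_Jy_m$. In the second, sum over $m>i$ before taking norms. The $\zeta_m$ take values in orthogonal subspaces, so $|\sum_{m>i}D_i\zeta_m|=x_i$. Also $|D_i\theta|\lesssim w_J2^{-\alpha(i-n)}$. This proves \eqref{eq:high}.

{\em Step 4: low frequencies.} Let $J\in\pi_n$, and write $\ell=\ell_n$, $r=r_J$, $\Pi=\Pi_n$. Let $p$ be a seminorm on $H$ such that, for all $z$ and $k$,
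\begin{equation}\label{eq:p}
p(z)\lesssim|\Pi z|,\qquad p(B_k\Pi z)\lesssim\ell^{-1/2}p(z).
\end{equation}
We claim that, for $r_0$ large and every test path $\theta$ on $J$,
\begin{equation}\label{eq:low}
p(I^j_J[\theta])\lesssim2^r\int_J\big(\ell^{-1/2}p(u)+\ell^{1/2}|\Pi g|\big)+\sum_{m\ge n+r}2^{-(m-n)/3}\int_J(x_m+y_m).
\end{equation}
Take $S\in\pi_r(J)$. Since $\Omega_J\le2^{50r}$, we have $w_S^3\lesssim2^{153\eps r}\le2^{r/6}$. Let $p_S$ be the supremum of $p(I^j_S[\theta])$ over $j$ and over test paths on $S$. Let $z_S$ be the supremum of $|Q_nI_S[\theta]|$ over test paths of mean zero on $S$. By \eqref{eq:p}, $p(B_kz)\lesssim\ell^{-1/2}(p(z)+|Q_nz|)$. So \eqref{eq:ibp} on $S$ gives
\[
p_S\lesssim2^r\int_S\big(\ell^{-1/2}p(u)+\ell^{1/2}|\Pi g|\big)+w_S^2\,2^{-r/2}(p_S+z_S).
\]
For $r_0$ large, the term with $p_S$ on the right can be absorbed. By \eqref{eq:Omega}, $r_S\ge r-1-r/50\ge r/2$, so $\Pi_{n+r}-\Pi_n\le P_S$. Write $Q_n=(\Pi_{n+r}-\Pi_n)+Q_{n+r}$ and use \eqref{eq:high} on $S$. This gives
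\[
z_S\lesssim w_S\sum_{m\ge n+r}2^{-\alpha(m-n-r)}\int_S(x_m+y_m).
\]
As $w_S^32^{-r/2}\lesssim2^{-r/3}$, summing over $S$ proves \eqref{eq:low}.

We apply this with $P=P_J$ and
\[
p(z)=|Pz|+\ell^{1/2}\sum_j|PB_j\Pi z|+\ell\sum_j\|\Pi B_j\Pi z\| .
\]
The first condition in \eqref{eq:p} is immediate. For the second, the first term of $p(B_k\Pi z)$ is $|PB_k\Pi z|$, and the other terms are $\lesssim\ell^{1/2}\|\Pi B_k\Pi z\|$.

To bound $p(u)$, put $G_n=\min(\ell_n^{1/2}\Lambda,\ell_n^{-1/2}\Lambda^{-1})$ and
\[
e_n=|G_n\Lambda u|+\sum_j|G_nB_ju|+|G_n\Lambda^{-1}g| .
\]
Since $\sum_nG_n^2\le4$, we have $\sum_n\int_{J_0}e_n^2\lesssim\omega(J_0)$. Moreover $\ell^{1/2}|\Pi g|\le e_n$, and
\[
\ell^{1/2}\|\Pi B_j\Pi u\|\le\ell^{1/2}\|\Pi B_ju\|+|\Pi B_jQ_nu|\lesssim|G_nB_ju|+\ell^{-1/2}|Q_nu|\lesssim e_n .
\]
On the range of $P$ we have $\ell\Lambda^2\ge2^{-2r}$. Hence $\ell^{-1/2}|Pu|\le2^{2r}e_n$ and $|PB_j\Pi u|\lesssim2^re_n$, so that $\ell^{-1/2}p(u)\lesssim2^{2r}e_n$. Finally $2^{3r}\lesssim2^{3r_0}\Omega_J^{1/16}$. Thus \eqref{eq:low} yields
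\[
y_n\lesssim2^{3r_0}\Omega_n^{1/16}E_ne_n+\sum_{m\ge n+r_0}2^{-(m-n)/3}E_n(x_m+y_m).
\]
By \eqref{eq:Omega}, $\Omega_n^{-1/16}\lesssim2^{(m-n)/16}\Omega_m^{-1/16}$. Jensen's and Minkowski's inequalities now give
\begin{equation}\label{eq:y}
\tn y\lesssim2^{3r_0}\omega(J_0)^{1/2}+2^{-r_0/4}\big(\tn x+\tn y\big).
\end{equation}

{\em Step 5: a weighted square function bound.} We show that $\tn x\lesssim\tn y$, by the Bellman function method (see \cite{NTV99}). Let $\beta=\frac18$ and $\Phi(z,a)=|z|^2a^{-\beta}$ for $a>0$. The second derivative of $\Phi$ in the direction $(z',a')$ is
\[
a^{-\beta}\Big(2|z'|^2-4\beta\ip z{z'}\frac{a'}a+\beta(1+\beta)|z|^2\frac{a'^2}{a^2}\Big)
\ge\frac{2(1-\beta)}{1+\beta}\,a^{-\beta}|z'|^2 .
\]
Fix $m$, and consider the dyadic martingale $(z_i,a_i)=(E_i\zeta_m,E_i\Omega_m)$ for $i\le m$. Since $a_{i+1}\le2a_i\lesssim\Omega_i$, Taylor's formula gives
\[
\Omega_i^{-\beta}|D_i\zeta_m|^2\lesssim E_i\Phi(z_{i+1},a_{i+1})-\Phi(z_i,a_i).
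\]
Integrating and summing over $i<m$, we get $\sum_{i<m}\int\Omega_i^{-\beta}|D_i\zeta_m|^2\lesssim\int\Omega_m^{-\beta}y_m^2$. Summing over $m$ gives $\tn x\lesssim\tn y$. Now fix $r_0$ so large that the last term of \eqref{eq:y} is absorbed. Then
\[
\tn x+\tn y\lesssim\omega(J_0)^{1/2}.
\]

{\em Step 6: conclusion.} Write $\ell,W,\omega,\bar u$ for $|J_0|,W(J_0),\omega(J_0),\bar u_{J_0}$. By \eqref{eq:Omega} and Jensen's inequality, $\int_{J_0}\Omega_m^{1/8}\lesssim\ell W^{1/8}$. So Cauchy--Schwarz gives
\[
\sum_{m\ge0}\Big(\int_{J_0}(x_m+y_m)\Big)^2\lesssim W^{1/8}\ell\omega .
\]
In particular $|Q_0I_{J_0}|^2=\sum_{m>0}|\int_{J_0}\zeta_m|^2\lesssim W^{1/8}\ell\omega$. Let $\theta$ be any test path on $J_0$. Apply \eqref{eq:high} to its mean zero part, and apply \eqref{eq:low} with $n=0$ and $p(z)=\ell^{1/2}\|\Pi_0z\|$, which also satisfies \eqref{eq:p}. We obtain
\begin{equation}\label{eq:both}
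|Q_0I_{J_0}[\theta]|+\ell^{1/2}\|\Pi_0I_{J_0}[\theta]\|\lesssim W^{1/16+\eps}(\ell\omega)^{1/2}.
\end{equation}
It follows that $|\Pi_0B_kI^k_{J_0}[\theta]|\lesssim W^{1/16+\eps}\omega^{1/2}$. Taking $\theta=1$ and using the equation gives the same bound for $|\Pi_0\delta u_{J_0}|$. This holds for every choice of $J_0$, and a shorter interval has a larger projection $\Pi_0$. Hence $|\Pi_0\delta u_S|\lesssim(W\ell/|S|)^{1/16+\eps}\omega^{1/2}$ for $S\subset J_0$. Averaging over the endpoints of $S$,
\[
\int_{J_0}|\Pi_0(u-\bar u)|\lesssim\ell\,W^{1/16+\eps}\omega^{1/2}.
\]
Finally, use \eqref{eq:ibp} with $\theta=1$, for which $\int\dot q=\delta Y^j_{J_0}$:
\[
\Pi_0U^j_{J_0}=\int_{J_0}\dot q\,\Pi_0(u-\bar u)-\int_{J_0}Z\,\Pi_0g-\Pi_0B_kI^k_{J_0}[Z].
\]
Each term has norm $\lesssim W^{1/16+3\eps}(\ell\omega)^{1/2}$. The same is true of $Q_0U_{J_0}$, by \eqref{eq:both} and $|Q_0\bar u|\le\omega^{1/2}$. Since $\frac1{16}+3\eps<\frac18$, the proof is complete.
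\end{proof}

\begin{lemma}[Weak limits]\label{lem:limit}
Let $\BY^n\to\BY$ in $\SD_K$. Let $u^n$ solve \eqref{eq:main} with data $(A^n,B^n,\BY^n)$, with $K$-weights $W^n$ and measures $\nu^n$, and suppose that $\sup_t|u^n_t|$ and $\nu^n([0,1])$ are bounded. Suppose that the $A^n$ are uniformly bounded and the $B^n$ satisfy Assumption \ref{ass:B} uniformly. Suppose finally that $(A^n)^*z\to A^*z$ in $L^2(0,1;V')$ and $(B^n_k)^*z\to B^*_kz$ in $H$ for each $z\in V$. Then, along a subsequence, $u^n$ converges weakly in $L^2(0,1;V)$, and weakly in $H$ at every time, to a solution of \eqref{eq:main}. This solution satisfies (c) with a $K$-weight and a weak limit of the $\nu^n$.
\end{lemma}

\begin{proof}
By (b), (c) and \eqref{eq:W},
\begin{equation}\label{eq:equi}
|I^n_J|+\|\delta u^n_J\|_*\le C|J|^{3/8}
\end{equation}
uniformly in $n$. So, along a subsequence, $u^n_t\rightharpoonup u_t$ and $I^n_J\rightharpoonup I_J$ in $H$ for all $t$ and $J$, the limit $u$ is weakly continuous, and $u^n\rightharpoonup u$ in $L^2(0,1;V)$. We may also assume that $\nu^n\to\nu$ weakly, so that $\limsup_n\nu^n(J)\le\nu(J)$ for each closed interval $J$. Let $W$ be a pointwise cluster point of the $W^n$. Identity (b) passes to the limit when tested against $z\in V$. By weak lower semicontinuity, so do (c) and \eqref{eq:sew}. Summing \eqref{eq:sew} over $\pi_m(J)$ and letting $m\to\infty$ gives (a).
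\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: existence]
Let $\Pi^N=\mathbf 1_{\Lambda\le N}$, $A^N=\Pi^NA\Pi^N$ and $B^N_k=\Pi^NB_k\Pi^N$. On $\Pi^NH$ these are bounded operators that satisfy our assumptions with the same constants. Let $u^N$ solve the corresponding linear rough differential equation, starting from $\Pi^Nu_0$. By Proposition \ref{prop:apriori}, it is a solution in the sense of Definition \ref{def:sol}, with $\nu^N\lesssim\|u^N\|^2dt$. For $t\in J=[s,s+\ell]$, Theorem \ref{thm:energy} and \eqref{eq:M} give
\[
|u^N_t|^2+2c_0\int_s^t\|u^N\|^2\le|u^N_s|^2+C\ell^{1/4}\Big(\sup_J|u^N|^2+\int_J\|u^N\|^2\Big),
\]
with $C$ independent of $N$. Choosing $\ell$ small and iterating yields \eqref{eq:bound} for $u^N$. Lemma \ref{lem:limit} now gives a solution. It satisfies \eqref{eq:bound}, has a $K$-weight, and has $\nu([0,1])\lesssim|u_0|^2$. It is continuous by Theorem \ref{thm:energy}. For a Lipschitz driver, the $u^N$ are the usual Galerkin approximations, so their limit is the classical solution.
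\end{proof}

\subsection{Uniqueness and stability}

\begin{proof}[Proof of Theorem \ref{thm:main}: uniqueness and stability]
For $t\in(0,1]$ and $\varphi\in H$, consider the backward equation on $[0,t]$,
\[
dv=A^*v\,dr-B_k^*v\,d\BY^k,\qquad v_t=\varphi .
\]
After time reversal it has the form \eqref{eq:main}, so it has a solution with the bounds just obtained. By Corollary \ref{cor:product}, every solution $u$ of \eqref{eq:main} satisfies $\ip{u_t}\varphi=\ip{u_0}{v_0}$. This proves uniqueness.

For (ii), let $t_n\to t$ and $\varphi_n\rightharpoonup\varphi$ in $H$. We claim that
\begin{equation}\label{eq:ww}
\ip{u^n_{t_n}}{\varphi_n}\to\ip{u_t}\varphi .
\end{equation}
Let $v^n$ solve the backward equation for $(A^n,B^n,\BY^n)$ with $v^n_{t_n}=\varphi_n$. The left side of \eqref{eq:ww} equals $\ip{u^n_0}{v^n_0}$. If $t=0$, then $v^n_0\rightharpoonup\varphi$ by \eqref{eq:equi}, and the claim follows. Suppose $t>0$. By Lemma \ref{lem:limit}, every subsequence has a further subsequence along which $v^n_r\rightharpoonup v_r$ for all $r<t$, where $v$ solves the limiting backward equation on each $[0,r]$. By \eqref{eq:equi}, $v_r\rightharpoonup\varphi$ as $r\uparrow t$. Since $u$ is continuous,
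\[
\lim_n\ip{u^n_0}{v^n_0}=\ip{u_0}{v_0}=\lim_{r\uparrow t}\ip{u_r}{v_r}=\ip{u_t}\varphi .
\]
This proves \eqref{eq:ww}. Apply it along weakly convergent subsequences of $\varphi_n=u^n_{t_n}-u_t$. We get $|u^n_{t_n}-u_t|\to0$ whenever $t_n\to t$, which is uniform convergence.
\end{proof}

\begin{remark}[Dependence on the observation]
The theorem is deterministic, so $u_0$ and $A_t$ may depend on the whole path $\BY$. It also covers noise operators $\sum_ic^i_k(t,Y_t)B_i$, with finitely many scalar functions $c^i_k\in C^3_b$. Indeed, the canonical lift $\mathbf Z$ of $Z^i=\int c^i_k(t,Y_t)\,d\BY^k$ is continuous in $\BY$, and $\|\mathbf Z_J\|\le C(\|\BY_J\|+|J|^{1/2})$ because $3\alpha>1$. So $\mathbf Z$ is diffusive with the same weight, and can be used as the driver.
\end{remark}

\section{From the rough equation to the stochastic filter}

\subsection{Brownian motion is diffusive}

Let $Y$ be a Brownian motion. Let $\BY^{(i)}$ be the canonical lift of its linear interpolation with mesh $2^{-i}$, and let $\BY^{(\infty)}$ be its Stratonovich lift. We use two facts from \cite[Section 13.3]{FV10}, valid for each H\"older exponent in $(\frac13,\frac12)$. First, $\BY^{(i)}\to\BY^{(\infty)}$ almost surely. Second, the supremum over $i\le\infty$ of the homogeneous H\"older norms of $\BY^{(i)}$ has Gaussian tails.

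\begin{theorem}\label{thm:BM}
Almost surely there is a $K$ such that $\BY^{(i)}\in\SD_K$ for all $0\le i\le\infty$.
\end{theorem}

\begin{proof}
For a dyadic interval $J$ of length $2^{-n_J}$, with halves $J_1,J_2$, put
\[
b_J=|J|^{-1/2}\sup_{n_J\le i\le\infty}\ \sup_{S\subset J}\|\BY^{(i)}_S\|,\qquad\xi_J=b_J^{1/\eps}.
\]
The $b_J$ have a common law with Gaussian tails, and $b_J$ depends only on the increments of $Y$ in $J$. By subadditivity, $b_J\le2^{-1/2}(b_{J_1}+b_{J_2})$.

{\em Step 1: a recursion.} Let $\sigma=\|\xi\|_{L^2}/(1-\frac23\sqrt2)$ and $c=\frac43\sigma$. Let $(R_J)$ be the increasing limit of the iterates, started from zero, of
\begin{equation}\label{eq:R}
R_J=\big(\xi_J+\tfrac23(R_{J_1}+R_{J_2})-c\big)_+ .
\end{equation}
Each $R_J$ depends only on the increments in $J$, and all have the same law. Suppose an iterate has $L^2$-norm at most $\sigma$. Then $\frac23(R_{J_1}+R_{J_2})$ has mean at most $c$ and, by independence, standard deviation at most $\frac23\sqrt2\sigma$. So the next iterate has norm at most $\|\xi\|_{L^2}+\frac23\sqrt2\sigma=\sigma$. Hence $\|R\|_{L^2}\le\sigma$.

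For $p\ge4$, use $R_{J_1}+R_{J_2}\le(R_{J_1}^p+R_{J_2}^p)^{1/p}+(R_{J_1}R_{J_2})^{1/2}$ and independence. First for the iterates and then for their limit, we get
\[
\big(1-\tfrac23\,2^{1/p}\big)\|R\|_{L^p}\le\|\xi\|_{L^p}+\|R\|_{L^{p/2}} .
\]
Thus $\|R\|_{L^p}$ grows at most polynomially in $p$, which implies $\E\exp(\log^2(2+R))<\infty$.

We now count dyadic partitions, as in \cite{Don97}. There are at most $4^N$ partitions $\mathcal P$ of $[0,1]$ into $N$ dyadic intervals, and for each of them the $R_S$, $S\in\mathcal P$, are independent. By Chernoff's bound and Borel--Cantelli, there is almost surely a finite $C$ such that
\begin{equation}\label{eq:cart}
\sum_{S\in\mathcal P}\log^2(2+R_S)\le C\,\#\mathcal P\qquad\text{for all finite dyadic partitions }\mathcal P .
\end{equation}

{\em Step 2: (W1) and (W2).} For dyadic $J$, let $W_0(J)=\sum_{J'\supset J}(|J|/|J'|)(2+R_{J'})$, where the sum is over dyadic $J'$. For an arbitrary interval $J$, let $W(J)$ be the sum of $W_0$ over the dyadic intervals that overlap $J$ and have length in $[|J|,2|J|)$. There are at most two of them.

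By \eqref{eq:R}, $\xi_J\le R_J+c$ and $\frac12(R_{J_1}+R_{J_2})\le\frac34(R_J+c)$. So for dyadic $J$ the mean of $R$ over $\pi_n(J)$ is at most $R_J+3c$, and the mean of $W_0$ is $\lesssim W_0(J)$. This gives (W2), since each dyadic interval contributes to at most three of the $W(J_i)$.

For (W1) it suffices to show $\|\BY^{(i)}_S\|\lesssim W_0(J)^\eps|J|^{1/2}$ for $J$ dyadic and $S\subset J$. For $i\ge n_J$ this follows from $\xi_J\le R_J+c$. For $i<n_J$, the path is linear on the ancestor $J'$ of $J$ with $n_{J'}=i$. Then $\|\BY^{(i)}_S\|\le|J|^{1/2}(|J|/|J'|)^{1/2}b_{J'}$, which is enough.

{\em Step 3: (W3).} Fix $t$ and $N$. Let $\mathcal T$ be the set of dyadic $J$ with $n_J<N$ and $\operatorname{dist}(t,J)\le|J|$. It contains the ancestors of its members and has at most four members in each generation. The $n$-th factor in (W3) involves only members of $\mathcal T$ of generation $n$ or $n-1$. The halves of members of $\mathcal T$ that are not in $\mathcal T$ form a partition $\mathcal P$ with $\#\mathcal P\le4N+1$. Put
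\[
\Sigma_n=\max_{S\in\mathcal P}(3/4)^{|n-n_S|}(2+R_S),\qquad\text{so that}\quad\Sigma_m\le(4/3)^{|m-n|}\Sigma_n .
\]
For $J\in\mathcal T$, iterate $b_J\le2^{-1/2}(b_{J_1}+b_{J_2})$ down to $\mathcal P$. Boundedly many intervals occur in each generation, so $\xi_J\lesssim\Sigma_{n_J}$. Iterating \eqref{eq:R} in the same way gives $R_J\lesssim\Sigma_{n_J}$, because $\frac23\cdot\frac43<1$. Hence $W_0(J)\lesssim1+\Sigma_{n_J}$. Finally,
\[
\sum_{n<N}\log_+\Sigma_n\le\sum_{S\in\mathcal P}\sum_{m\in\mathbb Z}\big(\log(2+R_S)-|m|\log\tfrac43\big)_+\lesssim\sum_{S\in\mathcal P}\log^2(2+R_S).
\]
By \eqref{eq:cart} this is $O(N)$, uniformly in $t$.
\end{proof}

\subsection{The robust filter}

Let $(\mathcal X,\fm)$ be a probability space with $H=L^2(\fm)$ separable. The operator $F_k$ below plays the part of $f_k\cdot\nabla$.

\begin{assumption}{F}\label{ass:F}
We are given a bounded bilinear form $\mathfrak a$ on $V$, operators $F_k$ satisfying Assumption \ref{ass:B}, and bounded measurable functions $h_k$, such that
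\begin{equation}\label{eq:coer}
2\mathfrak a(\varphi,\varphi)-\sum_k|F_k\varphi|^2\ge c_0\|\varphi\|^2-C_0|\varphi|^2 .
\end{equation}
Let $L$ be the operator in $H$ given by $\ip{L\varphi}\psi=-\mathfrak a(\varphi,\psi)$, and put $\Gamma_k=F_k+h_k$. Under $\PP^o$, the signal $X$ is progressively measurable, and the laws of $X_t$ have densities $p_t$ that are bounded in $H$. The process $Y_t-\int_0^th(X_r)\,dr$ is a Brownian motion in the underlying filtration. For all $\varphi\in D(L)$ and $\xi\in\R^d$, with $e^\xi_t=\exp(i\xi\cdot Y_t+|\xi|^2t/2)$, the process
\begin{equation}\label{eq:mp}
\varphi(X_t)e^\xi_t-\int_0^t(L\varphi+i\xi_k\Gamma_k\varphi)(X_r)\,e^\xi_r\,dr
\end{equation}
is a martingale.
\end{assumption}

Condition \eqref{eq:coer} is the usual stochastic parabolicity, and \eqref{eq:mp} says that $(X,Y)$ has generator $L+\Gamma_k\partial_{y_k}+\frac12\Delta_y$. The rough Zakai equation for the density is
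\begin{equation}\label{eq:rz}
du=\big(L^*-\tfrac12\Gamma_k^*\Gamma_k^*\big)u\,dt+\Gamma_k^*u\,d\BY^k,\qquad u_0=p_0 .
\end{equation}
This is \eqref{eq:main} with $B_k=\Gamma_k^*$ and $\ip{Az}\varphi=\mathfrak a(\varphi,z)+\frac12\ip{\Gamma_k^*z}{\Gamma_k\varphi}$.

\begin{theorem}[Robust filter]\label{thm:filter}
Let Assumption \ref{ass:F} hold.
\begin{enumerate}[(i)]
\item For every $\BY\in\SD$, equation \eqref{eq:rz} has a unique solution $u^\BY$. The map $\BY\mapsto u^\BY$ is continuous from each $\SD_K$ to $C([0,1];L^2(\fm))$.
\item On the relatively open set $\SD_K^+=\{\BY\in\SD_K:\min_t\ip{u^\BY_t}1>0\}$, the signed measures $\varsigma^\BY_t=u^\BY_t\fm/\ip{u^\BY_t}1$ are continuous in $\BY$ for total variation, uniformly in $t$.
\item Let $\BY$ be the Stratonovich lift of the observation. Then $\BY\in\bigcup_K\SD^+_K$ almost surely. For every $t$ and every bounded measurable $\varphi$,
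\[
\E^o[\varphi(X_t)\mid\mathcal F^Y_t]=\varsigma^\BY_t(\varphi)\qquad\PP^o\text{-a.s.}
\]
\item Outside a Wiener null set that does not depend on the model, the classical solutions of \eqref{eq:rz} driven by the dyadic linear interpolations of $Y$ converge to $u^\BY$ in $C([0,1];L^2(\fm))$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operators $\Gamma_k^*+F_k$ are bounded on $H$. So Assumption \ref{ass:B} holds, and
$\ip{Az}z=\mathfrak a(z,z)-\frac12\sum_k|F_kz|^2+O(\|z\|\,|z|)$, which gives Assumption \ref{ass:A}. Parts (i), (ii) and (iv) now follow from Theorems \ref{thm:main} and \ref{thm:BM}.

For (iii), let $\PP$ be Wiener measure. Since $h$ is bounded, it is equivalent to the law of $Y$ under $\PP^o$. The approximations $u^N$ from the existence proof are adapted. By the consistency of rough and stochastic integration \cite[Chapter 5]{FH20}, under $\PP$ they solve the It\^o equation
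\[
du^N=\big(-A^N+\tfrac12B^N_kB^N_k\big)u^Ndt+B^N_ku^NdY^k .
\]
For $z\in\Pi^NH$ we have $\ip{B^N_kB^N_kz}z+\ip{B^N_kz}{B^N_kz}=\ip{B^N_kz}{M_kz}\le C\|z\|\,|z|$. So It\^o's formula bounds $\E|u^N_t|^2$ uniformly in $N$ and $t$. By Lemma \ref{lem:limit} and uniqueness, almost surely the whole sequence $u^N$ converges to $u=u^\BY$ in the weak senses of that lemma. Hence $u$ is adapted and $\sup_t\E|u_t|^2<\infty$. Passing to the limit in probability gives
\begin{equation}\label{eq:ito}
\ip{u_t}\varphi=\ip{p_0}\varphi-\int_0^t\mathfrak a(\varphi,u_r)\,dr+\int_0^t\ip{u_r}{\Gamma_k\varphi}\,dY^k_r,\qquad\varphi\in V .
\end{equation}

We identify $u$ by the classical method of exponential martingales (see \cite{Ben92}). For a step function $\xi:[0,1]\to\R^d$, put $e_t=\exp(i\int_0^t\xi\cdot dY+\frac12\int_0^t|\xi|^2)$. Define $z_t$ in the complexification of $H$ by
\[
\ip{z_t}\varphi=\E[\ip{u_t}\varphi e_t]-\E^o[\varphi(X_t)e_t],
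\]
where the pairing is extended bilinearly. Then $z$ is bounded in $H$. By \eqref{eq:mp} and \eqref{eq:ito},
\[
\ip{z_t}\varphi=\int_0^t\ip{z_r}{(L+i\xi_k(r)\Gamma_k)\varphi}\,dr,\qquad\varphi\in D(L).
\]
Let $[s,t]$ be an interval inside which $\xi$ is constant. The operator $L+i\xi_k\Gamma_k$, with domain $D(L)$, is associated with a coercive form, so it generates a strongly continuous semigroup $T$. For $\varphi\in D(L)$, the function $r\mapsto\ip{z_r}{T_{t-r}\varphi}$ has zero derivative on $(s,t)$. By induction over these intervals, $z=0$.

Uniqueness of Fourier transforms now gives $\E^o[\varphi(X_t)G(Y)]=\E[\ip{u_t}\varphi G(Y)]$ for all bounded measurable $\varphi$ and all bounded $G$ depending on the path up to time $t$. Taking $\varphi=1$ shows that $\ip{u_t}1$ is the continuous density process of two equivalent measures. It is therefore almost surely positive on all of $[0,1]$. Bayes' formula completes the proof.
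\end{proof}

\subsection{Examples}

In each example $X_0$ has a density in $L^2(\fm)$, and $h$ is any bounded measurable function.

\begin{example}[Discontinuous correlation]
On $\R^n$, consider a weak solution of
\[
dX=b(X)\,dt+\sigma(X)\,dN'+f_k(X)\,dN^k,\qquad dY=h(X)\,dt+dN,
\]
where $N,N'$ are independent Brownian motions. Let $b,\sigma,f_k$ and $\operatorname{div}f_k$ be bounded and measurable. Suppose that $\sigma\sigma^\top$ is uniformly elliptic and that $\sigma\sigma^\top+f_kf_k^\top$ is Lipschitz, for instance equal to the identity. Take $\fm$ proportional to $e^{-\sqrt{1+|x|^2}}dx$, $V=H^1(\fm)$ and $F_k=f_k\cdot\nabla$. Integration by parts gives Assumption \ref{ass:B} for $F_k$, and ellipticity gives \eqref{eq:coer}. The signal has transition semigroup $e^{tL}$, and $C_c^\infty$ is a core for $L$. So \eqref{eq:mp} follows from It\^o's formula.
\end{example}

\begin{example}[Symmetric diffusions and SPDEs]
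Let $X$ be a conservative $\fm$-symmetric diffusion with Dirichlet form $\mathfrak a(\varphi,\psi)=\frac12\int\ip{\nabla\varphi}{\nabla\psi}_{\mathcal K}\,d\fm$ on $V$, where $\mathcal K$ is a Hilbert space. Suppose that the martingale part of $\varphi(X)$ is $\int\ip{\nabla\varphi(X)}{d\mathcal W}$ for a cylindrical Brownian motion $\mathcal W$ on $\mathcal K$. Let $f(x):\R^d\to\mathcal K$ be linear and measurable in $x$, with $\sup_x\|f(x)\|<1$. Suppose that its columns $f_k$ have bounded divergence, in the sense that $|\int\varphi\ip{f_k}{\nabla\varphi}_{\mathcal K}\,d\fm|\le C|\varphi|^2$. With an independent Brownian motion $N'$, let
\[
dY=h(X)\,dt+f(X)^*d\mathcal W+(1-f^*f)^{1/2}(X)\,dN' .
\]
Then Assumption \ref{ass:F} holds with $F_k\varphi=\ip{f_k}{\nabla\varphi}_{\mathcal K}$. This includes divergence form diffusions with a merely measurable elliptic matrix. It also includes (see \cite{AR91}) the equation
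\[
dX=\tfrac12(\partial^2X+X-X^3)\,dt+d\mathcal W
\]
on $(0,1)$, with Dirichlet boundary conditions and space-time white noise. Here $\fm$ is the invariant measure and $\mathcal K=L^2(0,1)$. One may take $h(x)=\mathbf 1_{x(1/2)>0}$ and $f(x)=\chi(\|x\|^4_{L^4})\psi$, with $\chi\in C_c^1(\R)$ and a small $\psi\in C_c^\infty(0,1)$. The divergence of $f$ is $4\chi'\ip{x^3}\psi+\chi\,(\ip x{\psi''+\psi}-\ip{x^3}\psi)$, which is bounded.
\end{example}

\begin{example}[Independent noise]
If $N$ is independent of $X$, take $F_k=0$. Then Theorem \ref{thm:filter} applies to every Markov process, with or without jumps, whose semigroup is symmetric and strongly continuous on $L^2(\fm)$. The process $h(X)$ need not be a semimartingale.
\end{example}

\subsection{On the hypotheses}\label{sec:sharp}

For smooth finite-dimensional models, the filter is continuous on the whole H\"older rough path space \cite{CDFO13,BFLZ25}. In our generality this fails, even for one observation channel and independent noise. Recall that for $d=1$ the geometric rough path topology is the H\"older topology.

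\begin{proposition}
There are a model satisfying Assumption \ref{ass:F}, with $d=1$ and $F=0$, and a bounded $\varphi$ with the following property. For no $\gamma<\frac12$ does $\E^o[\varphi(X_1)\mid\mathcal F^Y_1]$ have a continuous version on the $\gamma$-H\"older closure of the smooth paths starting at $0$.
\end{proposition}

\begin{proof}
Let $\mathcal X=\{0\}\cup\{(n,\pm1):n\ge1\}$, with $\fm(0)=\frac12$ and $\fm(n,\pm1)=2^{-n-2}$, and start $X$ from $\fm$. The state $0$ is absorbing. On level $n$, the sign $\sigma^n_t$ is resampled uniformly at rate $\lambda_n=2^n$. Put $h(0)=0$ and $h(n,\sigma)=\sigma$. By Bayes' formula,
\[
\PP^o(X_1=0\mid\mathcal F^Y_1)=\Big(1+\sum_n2^{-n}Z_n(Y)\Big)^{-1},\qquad Z_n(y)=\E\exp\Big(\int_0^1\sigma^n\,dy-\frac12\Big).
\]
Each $Z_n$ is continuous in the uniform norm. Wiener measure has full support, so a continuous version $\Psi$ would satisfy $0\le\Psi\le2^n/Z_n$ everywhere.

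Let $y$ be smooth, and put $y_n(t)=n\lambda_n^{-1/2}\sin(\lambda_nt)$. Then $y_n\to0$ in the $\gamma$-H\"older norm. Condition on the resampling times, which cut $[0,1]$ into intervals $S$. Use $\cosh z\ge e^{z^2/4}$ for $|z|\le1$, and then Jensen's inequality. For large $n$ we get
\[
Z_n(y+y_n)\ge c_y\exp\Big(\frac14\E\sum_S|(\delta y_n)_S|^2\Big),
\]
while
\[
\E\sum_S|(\delta y_n)_S|^2\ge\iint_{0<s<t<1}\lambda_n^2e^{-\lambda_n(t-s)}|y_n(t)-y_n(s)|^2\,ds\,dt\ge cn^2 .
\]
Hence $\Psi(y)=\lim_n\Psi(y+y_n)=0$. By density $\Psi=0$, which contradicts $\E^o\Psi(Y)=\frac12$.
\end{proof}

\begin{remark}
The bound on the symmetric parts cannot be omitted from Theorem \ref{thm:main}. Let $\Lambda$ have spectrum $[1,\infty)$, and take $d=1$, $A=\Lambda^2$ and $B=\Lambda$. The solution operator $\exp(\Lambda Y_t-\Lambda^2t)$ has norm $\exp(Y_t^2/4t)$ whenever $Y_t\ge2t$. By the law of the iterated logarithm, \eqref{eq:bound} then fails for almost every Brownian path.
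\end{remark}

\end{document}
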